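\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{assu}[prop]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}_{n-1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Volume preserving Gauss curvature flow: a short proof]
{A short proof of convergence for the volume preserving nonhomogeneous
Gauss curvature flow in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei, Yang and Zhou proved that the volume preserving flow by a function of the
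Gauss curvature takes every closed convex hypersurface of $\HH$ exponentially fast
to a geodesic sphere. We give a short proof of their theorem. The main observation
is that the bound on the total Gauss curvature makes the nonlocal term negligible
wherever the speed is large and comparable to its maximum. This leads directly to
curvature estimates that do not depend on time, and convergence then follows from
one $L^2$ inequality. Alexandrov reflection, curvature measures and center manifold
theory are not used.
\end{abstract}

\maketitle

\section{Introduction}

Let $M_0=X_0(M)$ be a smoothly embedded, closed, connected hypersurface of $\HH$,
$n\geq1$. Suppose that it is \emph{convex}, meaning that its principal curvatures
are all positive. We study the embeddings $X:M\times[0,T)\to\HH$ that solve
\begin{equation}\label{flow}
 \partial_tX=\big(\phi(t)-f(K)\big)\nu,\qquad X(\cdot,0)=X_0,\qquad
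 \phi(t)=\frac1{|M_t|}\int_{M_t}f(K)\,d\mu_t .
\end{equation}
Here $K$ and $\nu$ are the Gauss curvature and the outer unit normal of
$M_t=X(M,t)$. The normal velocity has mean zero, so the body $\Omega_t$ bounded by
$M_t$ keeps its volume. The hypotheses on $f$ are those of \cite{WYZ}.

\begin{assu}\label{ass}
The function $f$ belongs to $C[0,\infty)\cap C^2(0,\infty)$, and
\begin{enumerate}
\item\label{p1} $f>0$ and $f'>0$ on $(0,\infty)$;
\item\label{p2} $f(x)\to\infty$ as $x\to\infty$;
\item\label{p3} $f(x)\leq\Theta xf'(x)$ on $(0,\infty)$, for some constant $\Theta>0$;
\item\label{p4} $xf''(x)+f'(x)\geq0$ on $(0,\infty)$.
\end{enumerate}
\end{assu}

Our purpose is to give a simpler proof of the following theorem of Wei, Yang and Zhou.

\begin{thm}[\cite{WYZ}]\label{main}
Let $M_0$ be as above and let $f$ satisfy Assumption \ref{ass}. Then \eqref{flow}
has a unique convex solution, defined for all $t\geq0$, and $M_t$ converges
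exponentially to a geodesic sphere enclosing the volume $|\Omega_0|$. If $f$ is
smooth on $(0,\infty)$, then the solution and the convergence are smooth. If $f$ is
only of class $C^m$ there, $m\geq2$, then the hypersurfaces and the convergence are
of class $C^{m+1}$.
\end{thm}

\begin{rem}
In \cite{WYZ} the conclusion is stated with the word ``smooth'' throughout, which
tacitly requires $f$ to be smooth. Indeed, if $X$ is smooth, then so is
$f(K)=\phi-\langle\partial_tX,\nu\rangle$ on $M_0$, and hence $f$ is smooth near
$K(x)$ whenever $\nabla K(x)\neq0$. This is why we distinguish the two cases.
\end{rem}

The subject goes back to Huisken's theorem \cite{Hui} on the volume preserving mean
curvature flow of convex hypersurfaces in $\mathbb R^{n+1}$. In $\HH$, convergence
was first obtained under the condition $\kappa_i\geq1$, by Cabezas-Rivas and Miquel
\cite{CM} for the mean curvature and in \cite{AW,BP,WX} for other speeds. Andrews,
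Chen and Wei \cite{ACW} relaxed this condition to positive sectional curvature.
Convexity alone was shown to suffice for $f(K)=K^\alpha$ in \cite{WY,WYZ1}, and for
general $f$ in \cite{WYZ}.

The curvature estimates in \cite{WYZ1,WYZ} deteriorate as $t\to\infty$, and much of
the work there goes into overcoming this. A subsequential Hausdorff limit is
identified by means of curvature measures and Kohlmann's rigidity theorem for
nonsmooth convex bodies. Alexandrov reflection then shows that the centers of the
inner balls converge, the curvature estimates are repeated about the limit point,
and finally the stability theory of Escher and Simonett \cite{ES} is applied.
Zhang \cite{Zh} has recently adapted the curvature measure method to the shifted
Gauss curvature. Time-independent estimates for other constrained flows appear in
\cite{LWZZ,LWZ}. They rely on positive sectional curvature and on a pinching
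estimate respectively, and neither is at our disposal here.

We prove time-independent estimates from the start, by bounding the Gauss curvature
\emph{before} the principal curvatures. There are three steps.
\begin{enumerate}
\item[(a)] In Tso's argument \cite{Tso}, the ambient curvature contributes a positive
multiple of $(\phi-f(K))\sum_i\kappa_i^{-1}$, and this is why \cite{WYZ} needs a
lower bound on the $\kappa_i$ first. However, the mean $\bar K$ of $K$ is bounded, and
\begin{equation}\label{key}
 \phi\leq f(\ell)+\frac{\bar K}{\ell}\max_{M_t}f(K)\qquad\text{for every }\ell>0 .
\end{equation}
So the term in question is nonpositive at any large maximum of Tso's function.
\item[(b)] The upper bound on $K$ gives $\phi\geq c>0$. The evolution of the largest
principal radius $\fb$ contains the term $-\phi\fb^2$, which now bounds $\fb$
independently of its earlier values.
\item[(c)] The quantity $\int(K-\bar K)^2$ is integrable in time. It decays
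exponentially once it is small, because $K-\bar K$ is orthogonal to constants and to
the normal components of Killing fields.
\end{enumerate}

\begin{rem}
Several ingredients are borrowed, although we prove them again. The monotonicity of
$\cA$ is from \cite{WYZ1,WYZ}. Our test function in (b) is a variant of the function
$\log\fb+A\rho$ of \cite{WYZ}, and a version involving $\cosh\rho$ occurs in
\cite{Zh}. Bounding the radii by a monotone quantity, and applying Tso's method on
short intervals with a fixed inner ball, follow \cite{And01,AW}. The regularity
argument is that of \cite{And04,CS}. Step (c) uses the same spectral gap as
\cite{CM,ES}, in an energy argument of the kind known for curves from \cite{GH}.
What we believe to be new for this flow is the use of \eqref{key}, together with the
resulting order of the estimates.
\end{rem}

The paper is arranged as follows. Section \ref{sec2} lists the classical geometric
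facts that we use and derives the evolution equations. Steps (a) and (b) occupy
\S\ref{sec3}, long time existence is deduced in \S\ref{sec4}, and \S\ref{sec5}
contains step (c). We take $f$ to be smooth on $(0,\infty)$ until \S\ref{sec5.3},
where this restriction is removed.

\section{Preliminaries}\label{sec2}

\subsection{Hyperbolic space}
Let $M=\partial\Omega$ be a closed convex hypersurface, with metric $g$, connection
$\nabla$, second fundamental form $h$, principal curvatures
$0<\kappa_1\leq\dots\leq\kappa_n$ and mean curvature $H=\sum_i\kappa_i$. Write
$b=h^{-1}$, $\fb=1/\kappa_1$ and $\bar K=|M|^{-1}\int_MK\,d\mu$. By the Codazzi
equation, $\nabla h$ is totally symmetric and the cofactor tensor $Kb^{ij}$ is
divergence free.

Fix an interior point $p$ of $\Omega$, let $\rho$ be the distance to $p$, and put
\[
 w=\cosh\rho,\qquad V=\sinh\rho\,\partial_\rho,\qquad u=\langle V,\nu\rangle .
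\]
The field $V$ is the ambient gradient of $w$, and its covariant derivative is
$w\,\mathrm{Id}$. Hence
\begin{equation}\label{hess}
 \nabla_i\nabla_jw=wg_{ij}-uh_{ij},\qquad
 \nabla_i\nabla_ju=\langle V,\nabla h_{ij}\rangle+wh_{ij}-u(h^2)_{ij}.
\end{equation}
The value $u(x)$ is the hyperbolic sine of the distance from $p$ to the totally
geodesic hyperplane tangent to $M$ at $x$. So $u\geq\sinh r$ whenever
$B_r(p)\subset\Omega$. As a radial graph over $(\Sn,\sigma,\bar\nabla)$, the
hypersurface has $g_{ij}=\rho_i\rho_j+\sinh^2\rho\,\sigma_{ij}$ and
\begin{equation}\label{graph}
\begin{aligned}
 h_{ij}&=v^{-1}\big(-\bar\nabla_i\bar\nabla_j\rho+2\coth\rho\,\rho_i\rho_j
        +\sinh\rho\cosh\rho\,\sigma_{ij}\big),\\
 v&=\sqrt{1+|\bar\nabla\rho|^2/\sinh^2\rho}=\frac{\sinh\rho}{u}.
\end{aligned}
\end{equation}

We use two classical results, for which see \cite{MR}. The first is the family of
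Minkowski formulas
\begin{equation}\label{mink}
 \int_MwE_{j-1}\,d\mu=\int_MuE_j\,d\mu,\qquad j=1,\dots,n,
\end{equation}
where $E_j$ is the normalized $j$th elementary symmetric function of the $\kappa_i$,
so that $E_0=1$ and $E_n=K$. The second is Alexandrov's theorem: \emph{a smooth,
closed, connected, embedded hypersurface of $\HH$ with constant Gauss curvature is a
geodesic sphere}. For $n=1$ this is elementary.

\subsection{Evolution equations}
Set
\[
 F=f(K),\qquad \psi=Kf'(K),\qquad \cL=\partial_t-\psi b^{ij}\nabla_i\nabla_j .
\]
Item \eqref{p3} of Assumption \ref{ass} says that $F\leq\Theta\psi$. For radial
graphs, \eqref{flow} is equivalent, up to tangential diffeomorphisms, to
\begin{equation}\label{scalar}
 \partial_t\rho=(\phi-F)v .
\end{equation}
This equation is strictly parabolic at convex graphs, and the linearization of $\phi$
is of lower order after an integration by parts. Standard local theory (see
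\cite[Chapter 8]{Lun}) gives a unique smooth solution for a short time. Let $[0,T)$
be the maximal interval on which it remains smooth, embedded and convex.

We start from the usual variation formulas (see \cite{AW})
\begin{equation}\label{basic}
 \partial_td\mu_t=(\phi-F)H\,d\mu_t,\quad \partial_t\nu=\nabla F,\quad
 \partial_th_i^j=\nabla_i\nabla^jF+(F-\phi)\big((h^2)_i^j-\delta_i^j\big).
\end{equation}

\begin{lem}
Along the flow,
\begin{align}
 \partial_tK&=\nabla_i\big(Kb^{ij}\nabla_jF\big)+(F-\phi)K(H-\tr b),\label{evK}\\
 \cL F&=\psi(F-\phi)(H-\tr b),\label{evF}\\
 \cL u&=(\phi-F-n\psi)w+\psi Hu,\label{evu}\\
 \cL w&=(\phi-F+n\psi)u-\psi w\tr b.\label{evw}
\end{align}
\end{lem}
\begin{proof}
Contracting the last formula of \eqref{basic} with $Kb$ gives \eqref{evK}, and
multiplying by $f'$ gives \eqref{evF}. For the other two, combine \eqref{hess} with
$\partial_tu=(\phi-F)w+\langle V,\nabla F\rangle$, $\partial_tw=(\phi-F)u$ and
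$\nabla F=\psi b^{ij}\nabla h_{ij}$.
\end{proof}

The function $\fb$ need not be smooth. By a \emph{lower support} of a function at a
point of space-time we mean a smooth function that lies below it near the point and
agrees with it at the point.

\begin{lem}\label{lemb}
At every point, $\fb$ has a lower support $\lambda$ which satisfies there
\begin{equation}\label{evb}
 \cL\log\lambda\leq(n-1)\psi\fb+(F-\phi)(\fb-\fb^{-1}).
\end{equation}
\end{lem}
\begin{proof}
Take an orthonormal principal frame at the point. Extend $e_1$ to a time-independent
vector field $\xi$ with $\nabla\xi=0$ at the point, and let
$\lambda=g(b\xi,\xi)/g(\xi,\xi)\leq\fb$. Since $e_1$ is an eigenvector, the derivatives
$\partial_t\lambda$, $\nabla\lambda$, $\nabla^2\lambda$ at the point are the
$(1,1)$ components of $\partial_tb$, $\nabla b$, $\nabla^2b$, where $b$ is regarded
as an endomorphism. Put
\[
 S=\sum_{k,l}\frac{(\nabla_1h_{kl})^2}{\kappa_k\kappa_l}
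 \geq\fb\sum_k\frac{(\nabla_kh_{11})^2}{\kappa_k}.
\]
Differentiating $b=h^{-1}$ and using the Codazzi equation, we find
$\nabla_k\lambda=-\fb^2\nabla_kh_{11}$ and
$\cL\lambda=-\fb^2(\cL h_1^1+2\psi S)$. Therefore
\begin{equation}\label{b1}
 \cL\log\lambda=\frac{\cL\lambda}{\fb}
 +\psi\fb^2\sum_k\frac{(\nabla_kh_{11})^2}{\kappa_k}
 \leq-\fb\big(\cL h_1^1+\psi S\big).
\end{equation}
Item \eqref{p4} of Assumption \ref{ass} says that $F$ is a convex function of
$\log K$, so
\[
 \nabla_1\nabla_1F\geq\psi\nabla_1\nabla_1\log K
 =\psi\sum_k\frac{\nabla_1\nabla_1h_{kk}}{\kappa_k}-\psi S .
\]
Insert this in \eqref{basic} and use Simons' identity
$\nabla_1\nabla_1h_{kk}=\nabla_k\nabla_kh_{11}
+(\kappa_1\kappa_k-1)(\kappa_k-\kappa_1)$. The result is
\[
 \cL h_1^1+\psi S\geq\psi\big(\kappa_1H-n\kappa_1^2+\kappa_1\tr b-n\big)
 +(F-\phi)(\kappa_1^2-1).
\]
The first bracket is at least $1-n$, because $H\geq n\kappa_1$ and
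$\kappa_1\tr b\geq1$. Now \eqref{evb} follows from \eqref{b1}.
\end{proof}

\subsection{Quermassintegrals}
Only one quermassintegral is needed. For a convex body $\Omega$, let $\cA(\Omega)$ be
the isometry invariant measure of the set of totally geodesic hyperplanes that meet
$\Omega$. With a suitable normalization, any variation of a smooth convex body with
normal velocity $\eta$ satisfies (see \cite{Sol,WX})
\begin{equation}\label{var}
 \frac d{dt}\cA(\Omega_t)=n\int_{M_t}K\eta\,d\mu_t .
\end{equation}
By Crofton's formula \cite{San}, the measure of the hyperplanes meeting a geodesic
segment is proportional to its length. Applied to a longest segment in $\Omega$, this
gives
\begin{equation}\label{crofton}
 \operatorname{diam}\Omega\leq C(n)\,\cA(\Omega).
\end{equation}

Formula \eqref{var} has two consequences. Along \eqref{flow}, both $\phi-F$ and
$K-\bar K$ have mean zero, so
\begin{equation}\label{mono}
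 \frac d{dt}\cA(\Omega_t)
 =-n\int_{M_t}(K-\bar K)\big(f(K)-f(\bar K)\big)\,d\mu_t\leq0 .
\end{equation}
Also, the flow of a Killing field $Y$ changes neither the volume nor $\cA$. Thus
$\int\langle Y,\nu\rangle=\int K\langle Y,\nu\rangle=0$, and every closed convex
hypersurface satisfies
\begin{equation}\label{killing}
 \int_M(K-\bar K)\langle Y,\nu\rangle\,d\mu=0 .
\end{equation}

\section{A priori estimates}\label{sec3}

From now on, all constants are positive and depend only on $n$, $M_0$ and $f$. In
particular, they do not depend on $T$.

\subsection{$C^0$ and $C^1$ estimates}

\begin{lem}\label{geom}
There are constants $r,R,C_0$ such that, for all $t\in[0,T)$, the body $\Omega_t$ has
diameter at most $R$ and inradius at least $2r$, and
\[
 1/\cosh R\leq\bar K\leq C_0 .
\]
\end{lem}
\begin{proof}
The diameter bound follows from \eqref{crofton} and \eqref{mono}.

The map $(x,s)\mapsto\exp_x(s\nu)$ on $M_t\times\mathbb R$ has Jacobian
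$J=\prod_i(\cosh s+\kappa_i\sinh s)$. For $0<s<1$ it is injective by convexity, its
image lies in a ball of radius $R+1$, and $J\geq(1+K)\sinh^ns$. Hence
\begin{equation}\label{total}
 |M_t|+\int_{M_t}K\,d\mu_t\leq C .
\end{equation}
Let $\rho_-\leq R$ be the inradius. Each point of $\Omega_t$ is joined to $M_t$ by a
shortest segment, which is normal to $M_t$ and has length at most $\rho_-$. Along it,
every factor of $J$ lies in $[0,\cosh R]$. Therefore
\[
 |\Omega_0|=|\Omega_t|\leq\rho_-\,|M_t|\cosh^nR .
\]
Since $\rho_-$ and $|M_t|$ are both bounded above, both are bounded below. Now
\eqref{total} gives $\bar K\leq C_0$.

Finally, $u\leq w$, so \eqref{mink} shows that $\int wE_j$ is nondecreasing in $j$.
Thus $|M_t|\leq\int w\leq\int wK\leq\cosh R\int K$.
\end{proof}

Put $\tau=r/f(\coth^nr)$ and $I(t_0)=[t_0,t_0+\tau]\cap[0,T)$. We call $p$ a
\emph{center} for $I(t_0)$ if $B_r(p)\subset\Omega_t$ for all $t\in I(t_0)$. With
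respect to a center, we have on $I(t_0)$
\begin{equation}\label{C1}
 r\leq\rho\leq R,\qquad \sinh r\leq u\leq\sinh R,\qquad 1\leq w\leq\cosh R .
\end{equation}

\begin{lem}
For every $t_0\in[0,T)$, the interval $I(t_0)$ has a center.
\end{lem}
\begin{proof}
Choose $B_{2r}(p)\subset\Omega_{t_0}$. As long as $\min_{M_t}\rho\geq r$, we have
$\nu=\partial_\rho$ and $\kappa_i\leq\coth r$ at any point of $M_t$ nearest to $p$.
There $\partial_t\rho=\phi-F\geq-f(\coth^nr)$. So $\min_{M_t}\rho$ needs time at
least $\tau$ to fall from $2r$ to $r$.
\end{proof}

The center changes from one interval to the next. The following form of the maximum
principle keeps the constants from accumulating.

\begin{lem}\label{ode}
Let $Z>0$ be locally Lipschitz on $M\times I(t_0)$, let $z(t)=\max_MZ(\cdot,t)$, and
let $N,\gamma>0$. Suppose that, at each spatial maximum where $Z>N$, some lower
support of $Z$ has time derivative at most $-\gamma Z^2$. Then
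\[
 z(t)\leq\max\Big\{N,\ \frac1{z(t_0)^{-1}+\gamma(t-t_0)}\Big\},\qquad t\in I(t_0).
\]
\end{lem}
\begin{proof}
At a time when $z$ is differentiable, $z'$ equals the time derivative of any lower
support at a maximum point. So $(1/z)'\geq\gamma$ almost everywhere on $\{z>N\}$. If
$z(t)>N$, it follows that $z>N$ on all of $[t_0,t]$, and we integrate.
\end{proof}

Given $t\in[0,T)$, we shall apply the lemma with $t_0=\max\{0,t-\tau\}$. It then bounds
$z(t)$ by $\max\{N,z(0)\}$ if $t\leq\tau$, and by $\max\{N,1/(\gamma\tau)\}$ otherwise.

\subsection{Upper bound of Gauss curvature}

\begin{prop}\label{upper}
There are constants $C_1,c_1$ such that $K\leq C_1$ and $\phi\geq c_1$ on $[0,T)$.
\end{prop}
\begin{proof}
For every $\ell>0$ we have $F\leq f(\ell)+(K/\ell)\max_{M_t}F$ pointwise: the first
term suffices where $K\leq\ell$, and the second elsewhere. Averaging proves
\eqref{key}.

Fix a center for $I(t_0)$, let $c_0=\frac12\sinh r$, and consider Tso's function
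\[
 W=\frac F{u-c_0}.
\]
We compute at a spatial maximum of $W$. Since $c_0\leq u-c_0\leq\sinh R$, at this
point $F\geq\theta\max_{M_t}F$ with $\theta=c_0/\sinh R$. Taking $\ell=2C_0/\theta$ in
\eqref{key}, we get $\phi\leq f(\ell)+F/2$. As $F\geq c_0W$, this shows that
\begin{equation}\label{sign}
 0<\phi\leq F\qquad\text{if }W\geq2f(\ell)/c_0 .
\end{equation}
In that case \eqref{evF} gives $\cL F\leq\psi FH$. Using $\nabla W=0$, \eqref{evu} and
$F\leq\Theta\psi$, we obtain
\[
 \frac{\partial_tW}W\leq\frac{\cL F}F-\frac{\cL u}{u-c_0}
 \leq\psi H+\frac{(F+n\psi)w-\psi Hu}{u-c_0}
 \leq\frac{\psi}{u-c_0}\big((n+\Theta)\cosh R-c_0H\big).
\]
Now $H\geq nK^{1/n}$ and $f(K)\geq c_0W$. So the last bracket is at most $-\Theta$ once
$W$ exceeds a suitable constant $N\geq2f(\ell)/c_0$, and then $\partial_tW\leq-W^2$.
By Lemma \ref{ode}, $F$ is bounded on $[0,T)$ by a constant. By item \eqref{p2} of
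Assumption \ref{ass}, $K\leq C_1$.

For the second claim, let $a=1/(2\cosh R)$, so that $\bar K\geq2a$. Considering the
cases $K\leq a$ and $K>a$, we see that $F\geq f(a)(K-a)/C_1$ everywhere. Averaging
gives $\phi\geq af(a)/C_1$.
\end{proof}

\subsection{Preserving convexity}

\begin{prop}\label{lower}
There is a constant $C_2$ such that $C_2^{-1}\leq\kappa_i\leq C_2$ on $[0,T)$ for all $i$.
\end{prop}
\begin{proof}
Fix a center for $I(t_0)$ and let
\[
 Z=\fb\,e^{Aw},\qquad A=n+\Theta .
\]
At a spatial maximum of $Z$, take the lower support $\tilde Z=\lambda e^{Aw}$, with
$\lambda$ as in Lemma \ref{lemb}. It has a local spatial maximum at the same point.
Combine \eqref{evb} and \eqref{evw}, discard the negative terms $-F/\fb$ and $-AFu$,
and use $F\leq\Theta\psi$ and $w\tr b\geq\fb$. This gives
\begin{align*}
 \partial_t\log\tilde Z\leq\cL\log\tilde Z
 &\leq(n-1+\Theta)\psi\fb-\phi(\fb-\fb^{-1})+A(\phi+n\psi)u-A\psi\fb\\
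 &=-\psi(\fb-nAu)-\phi(\fb-\fb^{-1}-Au).
\end{align*}
By \eqref{C1}, $u$ is bounded and $Z$ is comparable to $\fb$. So when $Z$ exceeds a
suitable constant $N$, the right side is at most $-\phi\fb/2$. Since $\phi\geq c_1$,
this is at most $-\gamma Z$ with $\gamma=\frac12c_1e^{-A\cosh R}$. Lemma \ref{ode} now
bounds $\fb$ on $[0,T)$. Finally, $\kappa_n\leq K\fb^{n-1}\leq C_1\fb^{n-1}$.
\end{proof}

\section{Long time existence}\label{sec4}

Equation \eqref{scalar} need not be concave or convex in the second derivatives. As
in \cite{And04,CS}, we therefore combine the following two standard estimates.

\begin{thm}\label{reg}
\textup{(i) (Krylov--Safonov; \cite{KS}, \cite[Chapter VII]{Lie}.)} Let $y$ be a smooth
solution of
$\partial_ty=a^{ij}\bar\nabla_i\bar\nabla_jy+a^i\bar\nabla_iy+a^0$ on
$\Sn\times[t_0,t_1]$, where $\Lambda^{-1}\leq(a^{ij})\leq\Lambda$ and
$|a^i|,|a^0|,|y|\leq\Lambda$. Then, for $s>0$, $y$ satisfies a space-time H\"older
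estimate on $\Sn\times[t_0+s,t_1]$ depending only on $n,\Lambda,s$. One may take $s=0$
if the estimate is also allowed to depend on $\|y(\cdot,t_0)\|_{C^1}$.

\textup{(ii) (Caffarelli; \cite[Theorems 6.6 and 8.1]{CC}.)} Let $G(Q,x)$ be uniformly
elliptic and concave in the symmetric matrix $Q$, and H\"older continuous in $x$,
uniformly in $Q$. Then a smooth solution of $G(D^2y,x)=0$ in a ball of $\mathbb R^n$
satisfies an interior $C^{2,\alpha}$ estimate for some $\alpha>0$. The exponent and the
bound depend only on these data and on $\|y\|_{C^2}$.
\end{thm}

\begin{prop}\label{long}
Let $\rho$ be the radial function about a center for $I(t_0)$. For every $j$ there is
a constant $C(j)$, independent of $t_0$ and of the center, such that
\[
 \|\rho(\cdot,t)\|_{C^j(\Sn)}\leq C(j)
\]
for all $t\in I(t_0)$ with $t\geq t_0+\tau/2$, and for all $t\in I(t_0)$ if $t_0=0$.
Moreover, $T=\infty$.
\end{prop}
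\begin{proof}
By \eqref{graph}, \eqref{scalar}, \eqref{C1} and Proposition \ref{lower}, both
$\|\rho\|_{C^2}$ and $|\partial_t\rho|$ are bounded. Also, $K$ stays in a fixed compact
subinterval of $(0,\infty)$, on which $f'$ is bounded above and away from zero. Passing
to the graph parametrization adds a bounded drift term to \eqref{evF}. So Theorem
\ref{reg}(i) gives a H\"older estimate for $F$, and hence for $K$, when
$t\geq t_0+\tau/4$. If $t_0=0$, this estimate and the following ones hold up to $t=0$,
because $M_0$ is smooth.

At a fixed time and in local coordinates, \eqref{graph} shows that $y=-\rho$ solves
\[
 \det{}^{1/n}\big(D^2y+P(x)\big)=q(x).
\]
Here $P$ is uniformly Lipschitz, $q$ is uniformly H\"older, and $D^2y+P$ lies in a fixed
compact set of positive definite matrices. On that set, $\det^{1/n}$ is the minimum of
its tangent linear functions at points of the set. This minimum is concave and
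uniformly elliptic on all symmetric matrices. So Theorem \ref{reg}(ii) bounds
$\rho(\cdot,t)$ in $C^{2,\alpha}$.

Interpolation with the bound on $\partial_t\rho$ gives
$\|\rho(\cdot,t)-\rho(\cdot,s)\|_{C^2}\leq C|t-s|^{\alpha/(2+\alpha)}$. Thus
$\bar\nabla^2\rho$ and $\phi$ are H\"older continuous in time as well. We may now
differentiate \eqref{scalar} repeatedly in space and apply the Schauder estimates
\cite{Lie}, which gives the asserted bounds.

If $T<\infty$, take $t_0=\max\{0,T-\tau\}$. Then $M_t$ converges smoothly as $t\to T$
to a radial graph, which is convex by Proposition \ref{lower}. The flow can be continued
from this graph, contrary to the maximality of $T$.
\end{proof}

\section{Smooth convergence}\label{sec5}

\subsection{Decay of the oscillation of Gauss curvature}
Let $\rho_\infty$ be the radius of a ball of volume $|\Omega_0|$, and set
\[
 k=K-\bar K,\qquad \cE(t)=\int_{M_t}k^2\,d\mu_t .
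\]
Since $f'$ is bounded away from zero on the range of $K$, \eqref{mono} implies
\begin{equation}\label{int}
 \int_0^\infty\cE(t)\,dt\leq C\cA(\Omega_0).
\end{equation}
From \eqref{basic}, \eqref{evK} and $\int k\,d\mu_t=0$, an integration by parts gives
\begin{equation}\label{evE}
 \frac12\cE'=-\int_{M_t}\psi b^{ij}\nabla_ik\nabla_jk\,d\mu_t
 +\int_{M_t}\Big(K(H-\tr b)-\frac12Hk\Big)k\,(F-\phi)\,d\mu_t .
\end{equation}

\begin{lem}\label{gap}
There are constants $\varepsilon,\delta$ such that $\cE'(t)\leq-\delta\cE(t)$ whenever
$\cE(t)\leq\varepsilon$.
\end{lem}
\begin{proof}
Otherwise there are times $t_j$ with $\cE(t_j)\to0$ and $\cE'(t_j)>-\cE(t_j)/j$. By
\eqref{evE}, $\cE(t_j)\neq0$. Apply isometries that move the centers to one fixed
point. By Proposition \ref{long}, a subsequence of the $M_{t_j}$ then converges in
$C^3$ to a convex radial graph $\Sigma$ with constant Gauss curvature. This graph is
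smooth by elliptic regularity. By Alexandrov's theorem it is a geodesic sphere, and its
radius must be $\rho_\infty$.

Use the graph parametrizations to regard $\eta_j=k(\cdot,t_j)/\sqrt{\cE(t_j)}$ as
functions on $\Sigma$, so that $\|\eta_j\|_{L^2(\Sigma)}\to1$. Write
$\kappa=\coth\rho_\infty$ and $\beta=f'(\kappa^n)>0$. Uniformly as $j\to\infty$,
\[
 k\to0,\qquad \psi b\to\beta\kappa^{n-1}\,\mathrm{Id},\qquad
 K(H-\tr b)\to n\kappa^{n-1}(\kappa^2-1)=\frac{n\kappa^{n-1}}{\sinh^2\rho_\infty}.
\]
Also $F-f(\bar K)=(\beta+o(1))k$ uniformly. Subtracting the mean, we get
$\|F-\phi-\beta k\|_{L^2}=o(\sqrt{\cE})$. So \eqref{evE} becomes
\begin{equation}\label{ratio}
 \frac{\cE'(t_j)}{2\cE(t_j)}=\beta\kappa^{n-1}\Big(\frac n{\sinh^2\rho_\infty}
 -(1+o(1))\int_\Sigma|\nabla\eta_j|^2\,d\mu\Big)+o(1).
\end{equation}

On $M_{t_j}$, the function $\eta_j$ is orthogonal to the constants and, by
\eqref{killing}, to $\langle Y,\nu\rangle$ for each Killing field $Y$. On $\Sigma$, the
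functions $\langle Y,\nu\rangle$ include the spherical harmonics of degree one. Indeed,
in the hyperboloid model with
$\Sigma=\{(\cosh\rho_\infty,\omega\sinh\rho_\infty):\omega\in\Sn\}$, the field
$Y=x^i\partial_0+x^0\partial_i$ has $\langle Y,\nu\rangle=\omega^i$. Hence the
projection of $\eta_j$ onto the harmonics of degree at most one tends to zero. All
other eigenvalues of $-\Delta_\Sigma$ are at least $2(n+1)/\sinh^2\rho_\infty$, so
\[
 \liminf_{j\to\infty}\int_\Sigma|\nabla\eta_j|^2\,d\mu
 \geq\frac{2(n+1)}{\sinh^2\rho_\infty}.
\]
By \eqref{ratio}, $\limsup\cE'(t_j)/\cE(t_j)<0$. This contradicts the choice of $t_j$.
\end{proof}

\subsection{Proof of Theorem \ref{main} for smooth $f$}\label{sec5.2}
Only the convergence remains to be proved. By \eqref{int}, $\cE(t_*)\leq\varepsilon$
at some time $t_*\leq C/\varepsilon$. By Lemma \ref{gap}, this inequality persists for
$t\geq t_*$, and consequently
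\begin{equation}\label{decay}
 \cE(t)\leq Ce^{-\delta t}\qquad\text{for all }t\geq0 .
\end{equation}
The speed $\phi-F$ is uniformly Lipschitz in space, and its $L^2$ norm is at most
$\|F-f(\bar K)\|_{L^2}\leq C\sqrt{\cE}$. Hence
\[
 \max_{M_t}|\phi-F|\leq C\cE^{1/(n+2)}\leq Ce^{-\delta t/(n+2)} .
\]
Choose $t_1$ so large that every point moves a distance less than $r$ after time
$t_1$, and choose $B_{2r}(p)\subset\Omega_{t_1}$. Then $p$ is a center for every
$I(t_0)$ with $t_0\geq t_1$. By \eqref{scalar}, the radial function about $p$ converges
exponentially in $C^0$. By Proposition \ref{long} and interpolation, it converges
exponentially in every $C^j$. The limit has constant Gauss curvature by \eqref{decay},
and it encloses the volume $|\Omega_0|$. It is therefore a geodesic sphere of radius
$\rho_\infty$.

The tangential vector field that relates \eqref{scalar} to \eqref{flow} contains the
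factor $\phi-F$, so it also decays exponentially in every $C^j$. Thus the embeddings
$X(\cdot,t)$ themselves converge smoothly and exponentially.\qed

\subsection{Speed functions of finite regularity}\label{sec5.3}
Suppose that $f$ is only of class $C^m$, $m\geq2$. By a solution we now mean a family
of hypersurfaces whose radial functions solve \eqref{scalar} classically, with spatial
derivatives up to order $m+1$ continuous in space-time.

Take a smooth function $\chi\geq0$ with support in $[-1,1]$ and integral one, and put
\[
 f_s(x)=\int f(e^{sy}x)\chi(y)\,dy,\qquad 0<s\leq1 .
\]
The inequalities in Assumption \ref{ass} are linear in $f$ and invariant under
dilations of $x$. So the smooth functions $f_s$ satisfy the assumption with the same
$\Theta$. Moreover, $f(x/e)\leq f_s(x)\leq f(ex)$, and $f_s\to f$ in
$C^m_{\mathrm{loc}}(0,\infty)$ as $s\to0$.

Consider the flows with speeds $f_s$ that start from $M_0$. By the two-sided bound on
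$f_s$, the constants of \S\ref{sec3} can be chosen independently of $s$. The proof of
Proposition \ref{long}, with \eqref{scalar} differentiated $m-1$ times, gives
$C^{m+1,\alpha}$ bounds independent of $s$. Lemma \ref{gap} is uniform as well: its
proof uses only $C^3$ convergence, and $s$ may vary with $j$ there, because the $f_s'$
are locally equicontinuous and locally bounded above and away from zero. Hence
\eqref{decay} holds uniformly in $s$.

The speeds are uniformly bounded, so the Arzel\`a--Ascoli theorem gives a sequence
$s\to0$ along which the flows converge in $C^{m+1}$, locally uniformly in time. The
limit is a convex solution for $f$ on $[0,\infty)$ with the same bounds, and it
satisfies \eqref{decay}. The argument after \eqref{decay} shows that it converges
exponentially in $C^{m+1}$ to a sphere of radius $\rho_\infty$.

For uniqueness, suppose that two solutions agree at some time, and let $y$ be the
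difference of their radial functions shortly afterwards. Subtracting the two equations
\eqref{scalar} gives a linear, uniformly parabolic equation for $y$. Its coefficients
are bounded, the leading ones are Lipschitz in space, and its source term is a bounded
multiple of $\phi_1-\phi_2$. The number $\phi_1-\phi_2$ is itself the integral of a
linear second order expression in $y$ with coefficients of the same kind. One
integration by parts therefore gives $|\phi_1-\phi_2|\leq C\|y\|_{H^1}$. Hence
\[
 \frac d{dt}\|y\|_{L^2}^2\leq-c\|\bar\nabla y\|_{L^2}^2+C\|y\|_{L^2}\|y\|_{H^1}
 \leq C'\|y\|_{L^2}^2,
\]
with constants depending on the two solutions, and so $y=0$. The proof of Theorem
\ref{main} is complete.\qed

\end{document}
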